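# Cone-averaged Message Passing: an infra-red and collinear safe graph neural network with optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy-weighted message passing makes a graph neural network infra-red and collinear (IRC) safe, but this constrains the output only in the exact soft and collinear limits. We construct a network on the same radius graph, with the same message functions, whose output is Lipschitz in the energy mover's distance. For $L$ non-expansive layers and graph radius $R_0$, the constant is $O(L/R_0)$, independently of multiplicity and of the energy in any neighbourhood. Displacing an energy fraction $\epsilon$ changes the latent representation by at most $(2L+1)\epsilon$, in units of the feature range. No local rule that reduces to energy fractions does better. The original weights have no finite Lipschitz constant, even with a smoothed graph boundary, and their worst-case soft response in a jet of radius $R$ is of exact order $L\min(\sqrt L,R/R_0)$.

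## 1 Introduction

Jet taggers at the Large Hadron Collider are trained on simulations whose soft and collinear structure is imperfectly modelled. IRC safety is the standard protection against this. Energy Flow Networks (EFNs) [1] impose it on single-particle maps. Konar, Ngairangbam and Spannowsky [2] extended it to graph networks with the Energy-weighted Message-Passing Network (EMPN). Hypergraph [3], equivariant [4] and multi-point [5] architectures followed.

Real emissions have finite energies and angles, and there are many of them. Bright-Thonney, Nachman and Thaler [6] showed that an IRC safe network can be very sensitive to hadronisation. Their Lipschitz EFN cures this by bounding the change of the output by the energy mover's distance (EMD) [7]. They proposed an extension to graph networks as future work, noting that the bounds may be harder to derive.

The difficulty is local normalisation. An EMPN divides each message by the energy of a neighbourhood. This lets it resolve a soft subjet as clearly as a hard one, but the denominator can be arbitrarily small. Lipschitz bounds for graphon networks [8, 9] concern sums without this denominator. Wasserstein bounds for attention [10] use kernels that are bounded below, which excludes local graphs.

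We keep both locality and normalisation, and obtain the following.

- No non-trivial unweighted graph makes the EMPN continuous in the EMD, and no smoothing of a finite-range kernel makes it Lipschitz.
- Averaging the energy fractions over all cones that contain a particle gives an explicit Lipschitz bound, for every depth and every pair of jets. Versions hold for hypergraphs and dynamic graphs.
- The soft response of the new network is optimal, including the constant. We also determine that of the original EMPN up to an absolute factor.
- One channel of the new network computes an observable for which an EFN needs a latent dimension of order $(R/R_0)^2$.

The averaging formula itself is known in the theory of flocking. It is Shvydkoy's over-mollified Motsch–Tadmor average, and our grid variant is his segregation model [11]. Doubly stochastic weights have also been used for attention [12, 13]. Our contribution is the uniform stability theorem, its optimality, and the sharp analysis of the EMPN. All results are analytic, and no network was trained.

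Section 2 fixes the notation. Section 3 rules out the simpler repairs and proves the main bound. Section 4 treats implementation and variants. Section 5 compares the architectures, and Section 6 concludes.

## 2 A short review of energy-weighted message passing

### 2.1 Jets and their distances

A jet $J$ is a finite set of particles with momentum fractions $z_i>0$, $\sum_i z_i=1$, which we call energies. Their directions $x_i$ lie in a disc $\Omega$ of radius $R\ge R_0$ in the $(\eta,\phi)$ plane.

A *matching* of two jets splits their particles exactly collinearly until both have the same labels and the same energies. Only the directions $x_i$ and $x_i'$ then differ. Matchings are the same as transport plans, so

$$
\mathrm{EMD}(J,J')=\min\sum_i z_i|x_i-x_i'|,\qquad 
\mathrm{TV}(J,J')=\min\sum_{i:\,x_i\ne x_i'}z_i ,
$$

with both minima taken over matchings. Adding any number of particles that carry a total fraction $\epsilon$ of the new jet gives $\mathrm{TV}\le\epsilon$. We use a common frame for both jets. Recentring each on its centroid at most doubles the EMD.

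Let $\rho(x,x')$ be the fraction of the disc of radius $R_0/2$ about $x$ that lies outside the equal disc about $x'$. This is a metric. With $\xi=|x-x'|/R_0$, it equals $\frac2\pi(\arcsin\xi+\xi\sqrt{1-\xi^2})$ for $\xi\le1$, and one otherwise. By concavity,

$$
\min(\xi,1)\le\rho\le 4\xi/\pi. \tag{2.1}
$$

### 2.2 Networks

A network of depth $L\geq1$ computes

$$
h_i^{(0)}=\Phi^{(0)}(x_i),\qquad 
h_i^{(l)}=\sum_j\omega_{ij}\,\Phi^{(l)}\big(x_i,x_j,h_i^{(l-1)},h_j^{(l-1)}\big),\qquad 
g=\sum_i z_ih_i^{(L)},
$$

and outputs $F(g)$. The explicit directions are skip connections, and can be absorbed into the features.

A *weight rule* supplies $\omega_{ij}\ge0$ with $\sum_j\omega_{ij}=1$, vanishing when $|x_i-x_j|>R_0$. The rule of Ref. [2], which we call *node-centred*, is

$$
\omega_{ij}=P_{ij}=\frac{A_{ij}z_j}{d_i},\qquad d_i=\sum_kA_{ik}z_k,\qquad A_{ij}=\mathbf 1\big[|x_i-x_j|\le R_0\big]. \tag{2.2}
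$$

We assume that the range of each $\Phi^{(l)}$ has diameter at most $B$, that $\Phi^{(0)}$ is $\lambda$-Lipschitz for $\rho$, and that for $l\ge1$

$$
\|\Phi^{(l)}(x,y,u,v)-\Phi^{(l)}(x',y',u',v')\|\le\lambda\big[\rho(x,x')+\rho(y,y')\big]+a\|u-u'\|+b\|v-v'\|. \tag{2.3}
$$

The features stay in compact sets, so by (2.1) all multilayer perceptrons with Lipschitz activations have such constants. They can be prescribed through spectral normalisation and a bounded last activation. We write

$$
\gamma=a+b,\qquad G_L=1+\gamma+\dots+\gamma^{L-1},
$$

and call the network *non-expansive* if $\gamma\le1$.

## 3 Lipschitz message passing

### 3.1 Weighting the neighbourhood of a particle

Take two particles of equal energy, and the message $\Phi^{(1)}=\rho(x,y)$. Under (2.2), $g$ jumps from $1/2$ to $0$ as their separation crosses $R_0$. Such jumps lie on a set of measure zero, so they are compatible with perturbative IRC safety [14]. They do exclude an EMD bound, and another graph construction will not help.

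**Proposition 1 (unweighted graphs).** *Let $A$ in (2.2) be any directed graph with self-loops, constructed from the jet independently of the labelling. Suppose every one-layer network with a smooth message is EMD-continuous. Then, on jets with $N$ distinct directions, the graph is either always complete or always consists of self-loops alone.*

*Proof.* Fix a labelled jet and $i\neq j$. Let $\beta_i$ be a smooth function that equals one near $x_i$ and vanishes near the other particles, and define $\beta_j$ likewise. For $\Phi^{(1)}=\beta_i(x)\beta_j(y)$, all nearby jets have $g=z_iz_jA_{ij}/d_i$. This is either zero or at least $z_iz_j$, so continuity makes $A_{ij}$ locally constant.

The space of labelled jets with $N$ distinct directions is connected, so $A_{ij}$ is constant. Relabelling shows that the constant is the same for all pairs. ∎

The obvious next step is to smooth the edges. This fails too.

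**Proposition 2 (smoothed graphs).** *Replace $A_{ij}$ in (2.2) by $K(|x_i-x_j|)$, where $K\ge0$, $K(0)=1$, $K(\theta)=0$ for $\theta>R_0$, and $K(\theta)>0$ for some $\theta>0$. The one-layer network with $\Phi^{(1)}=\rho(x,y)$ is not EMD-Lipschitz, however smooth $K$ is.*

*Proof.* Take two particles with energies $1-\epsilon$ and $\epsilon$ at separation $\theta\in(0,2R)$, and write $\rho(\theta)$ for their $\rho$-distance. Then

$$
\frac g\epsilon=\rho(\theta)(1-\epsilon)K\left[\frac1{\epsilon+(1-\epsilon)K}+\frac1{1-\epsilon+\epsilon K}\right].
$$

As $\epsilon\to0$, this tends to $\rho(\theta)(1+K)$ where $K>0$, and to zero where $K=0$. Both sets are non-empty, so the limit is discontinuous at some $\theta>0$.

Moving the soft particle from $\theta$ to $\theta'$ costs an EMD of at most $\epsilon|\theta-\theta'|$. A Lipschitz bound would therefore make $g/\epsilon$ Lipschitz in $\theta$, uniformly in $\epsilon$, and its limit would be continuous. ∎

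The normalisation itself must therefore change.

### 3.2 Cone-averaged message passing

For $c\in\mathbb R^2$, define

$$
\psi_i(c)=\frac{\mathbf 1\big[|x_i-c|\le R_0/2\big]}{\pi R_0^2/4},\qquad m(c)=\sum_kz_k\psi_k(c),
$$

and set

$$
\omega_{ij}=z_j\int d^2c\;\frac{\psi_i(c)\,\psi_j(c)}{m(c)}, \tag{3.1}
$$

with $0/0=0$. In words, we choose uniformly a cone of radius $R_0/2$ that contains $i$, and average the share of its energy carried by $j$.

The rows sum to one, and $\omega_{ij}>0$ exactly when $|x_i-x_j|<R_0$. Apart from pairs on the boundary, the graph is thus that of Ref. [2]. The weights are invariant under translations and rotations.

An exactly collinear splitting leaves $m$ unchanged. It divides a column of $\omega$ in proportion to the daughters' energies, and gives the daughters identical rows. By induction on $l$, the daughters inherit the parent's features and $g$ is unchanged. We may therefore evaluate $g$ on any matching.

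**Theorem 1.** *With the weights (3.1), every network and every pair of jets satisfy*

$$
\|g(J)-g(J')\|\le\frac4\pi\Big[(3B+2\lambda)G_L+\lambda\gamma^L\Big]\frac{\mathrm{EMD}(J,J')}{R_0}, \tag{3.2}
$$

$$
\|g(J)-g(J')\|\le(2G_L+1)\,B\;\mathrm{TV}(J,J'). \tag{3.3}
$$

*Proof.* Fix a matching and a set $U$ of labels. Primes refer to $J'$. Put

$$
\rho_i=\rho(x_i,x_i'),\qquad \epsilon=\sum_{i\notin U}z_i,\qquad\delta=\sum_{i\in U}z_i\rho_i .
$$

We isolate the weight that the two networks share. Define

$$
\bar\psi_i=\min(\psi_i,\psi_i'),\qquad \bar m=\sum_{i\in U}z_i\bar\psi_i,\qquad M=\max(m,m'),
$$

and

$$
q_{ij}=z_j\int d^2c\,\frac{\bar\psi_i\bar\psi_j}{M}\qquad(i,j\in U),
$$

with $q_{ij}=0$ otherwise. Then $q_{ij}\le\min(\omega_{ij},\omega'_{ij})$ and $z_iq_{ij}=z_jq_{ji}$. Hence

$$
\sum_jq_{ij}\le1,\qquad\sum_iz_iq_{ij}\le z_j . \tag{3.4}
$$

*The unshared weight is small.* We have $\int m=\int m'=1$. Since $\int\bar\psi_i=1-\rho_i$, we also have $\int\bar m=1-\epsilon-\delta$. From $\bar m\le\min(m,m')$ we get $M\le m+m'-\bar m$, so

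$$
\int(M-\bar m)\le2(\epsilon+\delta). \tag{3.5}
$$

The inequality $(M-\bar m)^2\ge0$ gives $\bar m^2/M\ge\bar m-(M-\bar m)$. Therefore

$$
\sum_{i\in U}z_i\Big(1-\sum_jq_{ij}\Big)=1-\epsilon-\int\frac{\bar m^2}{M}\le2\epsilon+3\delta . \tag{3.6}
$$

No lower bound on $m$ has been used.

*Propagation through a layer.* Let $e_i^{(l)}=\|h_i^{(l)}-h_i'^{(l)}\|$. In both updates, separate the weights $q_{ij}$ from the rest. The two remainders are non-negative and have the same total $1-\sum_jq_{ij}$. They multiply vectors in a set of diameter at most $B$. With (2.3), this gives for $i\in U$

$$
e_i^{(l)}\le\sum_{j}q_{ij}\Big[ae_i^{(l-1)}+be_j^{(l-1)}+\lambda(\rho_i+\rho_j)\Big]+B\Big(1-\sum_jq_{ij}\Big).
$$

Set $E_l=\sum_{i\in U}z_ie_i^{(l)}$. Equations (3.4) and (3.6) imply

$$
E_l\le\gamma E_{l-1}+2\lambda\delta+B(2\epsilon+3\delta),\qquad E_0\le\lambda\delta . \tag{3.7}
$$

*Graph readout.* The final features lie in the convex hull of the range of $\Phi^{(L)}$, whose diameter is at most $B$. Thus $\|g-g'\|\le E_L+B\epsilon$, and solving (3.7) gives

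$$
\|g-g'\|\le\big[(3B+2\lambda)G_L+\lambda\gamma^L\big]\delta+(2G_L+1)B\epsilon .
$$

For (3.2), take an EMD-optimal matching, let $U$ contain every label, and use (2.1). For (3.3), take a TV-optimal matching and let $U$ be the undisplaced particles. ∎

Theorem 1 contains IRC safety and quantifies it. Let $C_L$ be the coefficient of $\mathrm{EMD}/R_0$ in (3.2), and let $F$ be $\kappa$-Lipschitz.

**Splittings:** A splitting into energies $z_r,z_s$ at angle $\theta$ that preserves their centroid changes the output by at most

$$
2\kappa C_L\,\frac{z_rz_s}{z_r+z_s}\,\frac{\theta}{R_0}.
$$

For a whole shower, these bounds add.

**Hadronisation:** For any joint distribution of parton-level and hadron-level jets,

$$
\big\langle|F(g_{\rm had})-F(g_{\rm part})|\big\rangle\le\kappa C_L\,\langle\mathrm{EMD}\rangle/R_0 .
$$

This extends the guarantee of Ref. [6] to locally normalised graph networks.

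**Depth:** $C_L$ grows at most linearly for $\gamma=1$, and is bounded independently of $L$ for $\gamma<1$.

## 4 Implementation and variants

The circles of radius $R_0/2$ about the $N$ particles cut the plane into $O(N^2)$ cells. Equation (3.1) is a finite sum over these cells, computed once per jet.

The proof also allows other choices. Equation (3.6) needs only that each $\psi_i$ is a probability distribution, with $\rho_i$ replaced there by the total variation distance $\tau_i$ between $\psi_i$ and $\psi_i'$.

**Grid cells:** Let $c$ run over a square grid of spacing $R_0/(2\sqrt2)$, and let $\psi_i(c)$ be the bilinear interpolation weights of $x_i$. Each particle belongs to at most four cells, and edges remain shorter than $R_0$. The weights cost a constant amount per node and per edge, as in (2.2).

Here $\tau_i\le4|x_i-x_i'|/R_0$. Thus (3.3) is unchanged, and (3.2) holds with $3\pi B$ in place of $3B$. The price is that the weights lose exact Euclidean invariance.

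**Dynamic graphs:** Let the distribution $\psi_i$ in layer $l$ be a function of $h_i^{(l-1)}$, with $\tau_i\le\chi\,e_i^{(l-1)}$. Taking all labels in $U$, equation (3.7) becomes

$$
E_l\le(\gamma+3B\chi)E_{l-1}+2\lambda\delta .
$$

The network is again EMD-Lipschitz. For Gaussians of width $\sigma$ centred on the features, $\chi=1/(\sigma\sqrt{2\pi})$ in any dimension.

**Hypergraphs:** Let a message depend on $i$ and on $k$ partners, in the spirit of Ref. [3], with weight $\int\psi_i\prod_{r=1}^k(z_{j_r}\psi_{j_r}/m)$. Take the shared weight to be $\int\bar\psi_i\prod_r(z_{j_r}\bar\psi_{j_r}/M)$. After multiplication by $z_i$ it is symmetric in all $k+1$ labels, so (3.4) holds for each of them.

Bernoulli's inequality gives $\bar m^{k+1}/M^k\ge\bar m-k(M-\bar m)$. By (3.5), the unshared weight is at most $\delta+2k(\epsilon+\delta)$. Theorem 1 therefore holds with

$$
3B+2\lambda\to(2k+1)B+(k+1)\lambda,\qquad 2G_L+1\to2kG_L+1,
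$$

where $\gamma$ is the sum of the $k+1$ feature Lipschitz constants.

## 5 Results

### 5.1 Resolving power

Messages that ignore $j$ reproduce every Lipschitz EFN. We now show that local normalisation adds resolving power. Consider the local angular spread

$$
\mathcal O=\sum_{i,j}z_i\,\omega_{ij}\,\rho(x_i,x_j),
$$

with the weights (3.1). It is a one-layer, one-channel network with $B=\lambda=1$.

As a further competitor, call a network *unnormalised* if $\omega_{ij}\le z_j$ for $j\ne i$, with the remaining weight on the self-loop.

**Proposition 3.** *Let $n=\lfloor R/(\sqrt2R_0)\rfloor^2\ge1$. Every EFN with latent dimension $\ell\le n$ has worst-case error at least $0.059(1-\ell/n)$ on $\mathcal O$. Every unnormalised non-expansive network with $g\in\mathbb R^\ell$ and $\kappa$-Lipschitz $F$ has worst-case error at least $0.059(1-\ell/n)-\kappa LB/n$.*

*Proof.* The disc $\Omega$ contains $n$ squares of side $2R_0$ with disjoint interiors. At the centre of square $c$, place two particles a distance $R_0/2$ apart, with energies $(1\pm t_c)/(2n)$ and $t\in[-1,1]^n$. Different pairs share no edge. With $\rho_0=\frac13+\frac{\sqrt3}{2\pi}$,

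$$
\mathcal O(t)=\frac{\rho_0(1-\rho_0)}{2n}\sum_c(1-t_c^2).
$$

The latent vector of an EFN is affine in $t$. The points of the cube at which it takes its $t=0$ value form a polytope defined by $\ell$ linear equations. A vertex $t^*$ of this polytope has at least $n-\ell$ coordinates equal to $\pm1$.

The EFN gives the same output at $0$ and $t^*$, whereas

$$
\mathcal O(0)-\mathcal O(t^*)\ge0.119\,(1-\ell/n).
$$

This proves the first claim.

On these jets, an unnormalised network puts weight at most $1/n$ off the self-loop. By induction, its features lie within $lB/n$ of those of the same network with self-loops only. The latter is an EFN, and the second claim follows. ∎

### 5.2 Examining the response to soft radiation

Define the *soft response* of a weight rule by

$$
S_L=\sup\frac{\|g(J)-g(J')\|}{B\,\mathrm{TV}(J,J')},
$$

where the supremum is over distinct jets and over non-expansive networks of depth $L$, with any $\lambda$.

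Consider a group of particles, more than $R_0$ from all others, that shrinks to a point at fixed energies. We call a rule *faithful* if the weights within every such group tend to its energy fractions $z_j/\sum_{k\in\rm group}z_k$. The rules (2.2) and (3.1) are both faithful.

**Theorem 2.** *Let $s=\min(\sqrt L,R/R_0)$.*

*(a) Every faithful rule has $S_L\ge2L+1$. The cone-averaged rule attains equality.*

*(b) The node-centred rule satisfies*

$$
\frac{Ls}{2000}\le S_L\le143\,(L+1)\,s .
$$

*If $R\ge3R_0$, it also satisfies $S_L\ge10L+1$.*

All the lower bounds use the scalar network

$$
\Phi^{(0)}=f(x),\qquad\Phi^{(l)}=\beta(x)f(x)+\big(1-\beta(x)\big)v, \tag{5.1}
$$

with Lipschitz functions $f,\beta:\Omega\to[0,1]$. It has $B=1$, $a=0$ and $b=1$.

**Proof of (a):** Place hard particles of energy $(1-\epsilon)/2$ at points $X_1,X_2$ a distance $2R_0$ apart. The jet $J_k$ also has a particle of energy $\epsilon$ at a point $Y_k$ close to $X_k$. Choose

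$$
\beta(Y_k)=1,\quad\beta(X_k)=0,\quad f(X_1)=f(Y_2)=1,\quad f(X_2)=f(Y_1)=0.
$$

The soft particle keeps its feature. In each layer its hard neighbour moves towards that value by a fraction which tends to $\alpha=2\epsilon/(1+\epsilon)$ as $Y_k\to X_k$. In this limit $g(J_1)=\frac12(1-\epsilon)(1-\alpha)^L$ and $g(J_2)=1-g(J_1)$. Hence

$$
g(J_2)-g(J_1)=1-(1-\epsilon)(1-\alpha)^L=(2L+1)\epsilon+O(\epsilon^2). \tag{5.2}
$$

Since $\mathrm{TV}(J_1,J_2)=\epsilon$, the lower bound follows. Equation (3.3) gives equality for cones. ∎

**Proof of the upper bound in (b):** We first bound the powers of $P$. Use the norms

$$
\|\varphi\|_1=\sum_iz_i|\varphi_i|,\qquad\|\varphi\|_w^2=\sum_iz_id_i\varphi_i^2 .
$$

The stochastic matrix $P$ is self-adjoint for $\|\cdot\|_w$, with spectrum in $[-1,1]$.

On any set of diameter at most $R_0$ we have $\sum z_i/d_i\le1$, because each $d_i$ includes the energy of the whole set. If the support of $\varphi$ is covered by $\mathcal N$ such sets, Cauchy–Schwarz gives

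$$
\|\varphi\|_1\le\sqrt{\mathcal N}\,\|\varphi\|_w . \tag{5.3}
$$

Squares of side $2R_0/3$ show that $\mathcal N=\lceil3r\rceil^2$ suffices for a disc of radius $rR_0$.

Fix $j$ and let $\varphi_i=P_{ij}/z_j=A_{ij}/d_i$. Six sectors of angle $60^\circ$ cover its support, so

$$
\|\varphi\|_1=\|\varphi\|_w^2=\sum_iz_iA_{ij}/d_i\le6 .
$$

The operator norm $\|P^{k+1}\|_{1\to1}$ is the maximum over $j$ of $\|P^k\varphi\|_1$. In particular $\|P\|_{1\to1}\le6$. (The sharp one-step constant is five [15].)

For higher powers we use Carne's identity [16],

$$
P^k=\mathbb E\,T_{|Z_k|}(P),
$$

where $T_r$ is the Chebyshev polynomial and $Z_k$ is a simple symmetric random walk on the integers. It follows from $\cos^k\theta=\mathbb E\cos(Z_k\theta)$.

The function $T_r(P)\varphi$ has $w$-norm at most $\sqrt6$ and is supported within $(r+1)R_0$ of $x_j$. By (5.3),

$$
\|P^k\varphi\|_1\le3\sqrt6\,(1+\mathbb E|Z_k|)\le3\sqrt6\,(1+\sqrt k).
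$$

Applying (5.3) to all of $\Omega$ gives instead the bound $4\sqrt6\,R/R_0$. Together these imply

$$
\|P^k\|_{1\to1}\le11s\qquad(0\le k\le L). \tag{5.4}
$$

Similar growth is known for Schrödinger semigroups [17].

Now take a matching whose displaced set $V$ has energy $\epsilon$. For $i,j\notin V$, the networks share the weight $z_jA_{ij}/\max(d_i,d_i')$. The unshared weight in row $i$ is either $(P\mathbf 1_V)_i$ or $(P'\mathbf 1_V)_i$. For $i\in V$ we use $e_i^{(l)}\le B$.

As in Theorem 1, we obtain componentwise

$$
e^{(l)}\le(a+bP)e^{(l-1)}+B\zeta,\qquad e^{(0)}\le B\zeta,\qquad\zeta=\mathbf 1_V+P\mathbf 1_V+P'\mathbf 1_V .
$$

Here $\|\zeta\|_1\le13\epsilon$. Since $a+b\le1$, the powers $(a+bP)^k$ also obey (5.4). Thus

$$
\|g-g'\|\le\|e^{(L)}\|_1\le143\,(L+1)\,sB\epsilon .\qquad∎
$$

**Proof of the lower bounds in (b):** For $R\ge3R_0$, repeat the construction in (a) with $Y_1$ and $Y_2$ a distance $4R_0$ apart. Replace each $X_k$ by a regular pentagon of circumradius $0.9R_0$ about $Y_k$. The ten hard particles have equal energies and are mutually non-adjacent. Now $\alpha=10\epsilon+O(\epsilon^2)$, and the calculation in (5.2) gives $S_L\ge10L+1$.

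For the growth with depth, let $n=\lfloor\min(\sqrt{L/60},R/R_0)\rfloor$. If $n<2$, then $s<16$ and (a) suffices. Assume $n\ge2$, so that $n\ge s/16$.

*The jet.* Place particles at $0.9R_0(u,v)$, for integers $u,v\ge0$ of level $k=u+v<n$. The graph consists of the lattice edges and the self-loops. Give the origin $o$ transverse momentum $p_0=n$. Give each of the $k+1$ particles of level $k\geq1$ the momentum $p_k=\sqrt{n/(k+1)}$.

The total momentum satisfies $T\ge\sqrt n\sum_{j=1}^n\sqrt j\ge2n^2/3$. Write $D_x=\sum_yA_{xy}p_y$. The Markov chain $P$ has stationary weights proportional to $p_xD_x$. Each row of $A$ has at most five non-zero entries, so

$$
\sum_xp_xD_x\le5\sum_xp_x^2\le10n^2 .
$$

Since $p_0D_o\ge n^2$, the origin has stationary probability at least $1/10$.

*The time to reach the origin.* Let $t_x$ be the mean hitting time of $o$ from $x$. Since $t_o=0$ and $(1-P)t=1$ elsewhere,

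$$
Q:=\sum_{\text{edges }xy}p_xp_y(t_x-t_y)^2=\sum_xp_xD_xt_x .
$$

Let $H_k$ be the root mean square of $t$ on level $k$. Let $Q_k$ be the part of $Q$ between levels $k-1$ and $k$.

From a uniform point $(u,v)$ of level $k$, lower $u$ with probability $u/k$, and otherwise lower $v$. The result is uniform on level $k-1$. Each edge is used with probability at most $1/(k+1)$, and has $p_xp_y\ge n/(k+1)$. Minkowski's inequality therefore gives

$$
H_k\le H_{k-1}+\sqrt{Q_k/n}.
$$

Summing from $H_0=0$ and using Cauchy–Schwarz, we find $H_k\le\sqrt Q$ for all $k<n$.

On level $k\ge1$ we have $D_x\le5p_{k-1}$. Hence

$$
Q\le5\sqrt Q\sum_{k=1}^{n-1}(k+1)p_kp_{k-1}\le15n^2\sqrt Q ,
$$

because the first term of the sum is at most $n^2$ and each other term is at most $2n$. So $H_k\le15n^2\le L/4$.

Start the chain from the distribution $z$, which is uniform on each level. By Markov's inequality it reaches $o$ by time $L/2$ with probability at least $1/2$.

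*The time spent there.* The expected number of visits to $o$ in $r$ consecutive times is largest when the chain starts at $o$. It is then at least its stationary value, which is at least $r/10$. Taking $r=\lceil L/2\rceil$, our chain visits $o$ at least $L/40$ times on average before time $L$.

*The emission.* Add a particle of energy $\epsilon$ at $Y=0.9R_0(-1,0)$. Its only other neighbour is $o$. In (5.1), take $f=1$ at $Y$, $\beta=1$ at $Y$, and $f=\beta=0$ on the lattice.

Without the emission, $g=0$. With it, $g$ is the probability that the chain hits $Y$ within $L$ steps. A step from $o$ to $Y$ has probability $\epsilon T/D_o+O(\epsilon^2)$, and $D_o=n+\sqrt{2n}\le2n$. Therefore

$$
g\ge\epsilon\cdot\frac n3\cdot\frac L{40}+O(\epsilon^2),
$$

and $S_L\ge nL/120\ge Ls/2000$. ∎

**Optimality of the EMD bound:** Fix $x_0\in\Omega$ and take

$$
\Phi^{(0)}=\min\{B,\lambda\rho(x,x_0)\},\qquad\Phi^{(l)}=\min\{B,\,u+\lambda\rho(x,x_0)+\lambda\rho(y,x_0)\}.
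$$

On one-particle jets near $x_0$, every weight rule gives $g=(2L+1)\lambda\rho(x,x_0)$. No rule can therefore guarantee an EMD constant below $\frac4\pi(2L+1)\lambda/R_0$ for non-expansive networks. When $B\le\lambda$, equation (3.2) is within a factor $5/2$ of this.

The table collects the worst cases for non-expansive networks, with $B=\lambda=1$ in the middle column.

| Weight rule | EMD Lipschitz constant | Soft response $S_L$ |
|---|---|---|
| Node-centred [2] | infinite | $\Theta\big(L\min(\sqrt L,R/R_0)\big)$ |
| Cone-averaged | $\le\frac4\pi(5L+1)/R_0$ | $2L+1$ |
| Any faithful rule | $\ge\frac4\pi(2L+1)/R_0$ | $\ge2L+1$ |

## 6 Summary and conclusions

The EMPN is unchanged by exactly soft or collinear radiation. Replacing its node-centred energy fractions by cone averages extends this to a bound for every rearrangement of the jet, at any multiplicity. The radius graph, the message functions and the local normalisation are all retained. The resulting soft response is the smallest possible for a faithful rule, and the EMD constant has the optimal dependence on depth and graph radius.

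Ref. [2] observed that a deeper trained network was more stable, and left the role of depth for further study. Theorem 2 settles the worst case. In wide jets the node-centred response grows as $L^{3/2}$, and cone averaging reduces it to $2L+1$. The constants in the $L^{3/2}$ law are not optimised. At practical depths the relevant comparison is $2L+1$ against at least $10L+1$, for $R\ge3R_0$.

These statements concern worst-case stability and representation. Whether cone averaging preserves the tagging performance of the EMPN, and how much performance a small Lipschitz constant costs, remain empirical questions.
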